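# Recognizing Rational and Algebraic Böhm Trees at Order Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milius and Wißmann identified the rational λ-trees as a rational fixpoint in nominal sets and asked which terms have a rational Böhm tree. We study this question, and its analogue for algebraic trees, for simply typed terms given as recursion schemes. We prove that it is undecidable whether a scheme of order two generates an algebraic tree, that is, whether it can be replaced by a first-order scheme. We also prove that deciding rationality at order two is Ackermann-hard and at least as hard as the Skolem problem. At order one, rationality modulo α-equivalence is decidable.

## 1 Introduction

The Böhm tree of a λ-term records everything that the term will ever output. It is usually infinite, yet it often has a description much simpler than the term itself. The simplest infinite trees are the *rational* ones, which unfold finite graphs. Next come the *algebraic* ones, which unfold first-order recursive definitions. It is natural to ask whether one can tell from a program that its tree is of one of these kinds.

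Milius and Wißmann [11] showed that the rational λ-trees modulo α-equivalence are exactly the behaviours of orbit-finite coalgebras in nominal sets. They observed that taking Böhm trees does not preserve rationality, and asked for a characterization of the terms whose Böhm tree is rational. For untyped terms this property is undecidable by Scott's theorem. For simply typed terms with recursion, or equivalently *recursion schemes*, there is more hope, because every monadic second-order property of the tree is decidable [14]. Schemes of order zero generate the rational trees, and schemes of order one generate the algebraic trees. Rationality of algebraic trees is decidable by Stearns's regularity test for deterministic pushdown automata [17].

We show what happens to Stearns's theorem one order higher.

1. It is **undecidable whether a scheme of order two generates an algebraic tree** (Theorem 3.4). In particular, it is undecidable whether a deterministic order-two pushdown automaton accepts a context-free language.
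2. Deciding whether a scheme of order two generates a **rational** tree is **Ackermann-hard and at least as hard as the Skolem problem** (Corollary 3.7).
3. Variable binding does not affect rationality at any order. Hence rationality modulo α-equivalence is decidable at order one (Section 4.1).

Both lower bounds hold for safe schemes with one binary symbol and two constants. We do not settle whether rationality is decidable at order two. By the second result, a decision procedure would also decide whether a linear recurrence sequence has a zero. To our knowledge that problem is open [15].

Our schemes never branch on the outcome of an arithmetic test. They maintain two trees that stay different exactly as long as all tests have succeeded, and they display numbers as lists of these two trees. After a failed test the two trees coincide, and the numbers vanish from the output. For rationality we also make the two trees self-referential, so that they stop changing once they coincide.

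Section 2 collects preliminaries, Section 3 proves the lower bounds, and Section 4 treats binders and pushdown automata.

**Related work.** The closest result is due to Broadbent and Göller [4]. They prove it undecidable whether *some reachable configuration* of a deterministic order-two pushdown automaton is bisimilar to a system of lower order. That problem has an unbounded search built into its statement. Our question concerns the initial configuration, and we know of no earlier undecidability result for it. On the positive side, Valiant [18] improved Stearns's algorithm. Safe order-two schemes over unary symbols generate the morphic words [3], whose ultimate periodicity is decidable by Durand [8] and Mitrofanov [13].

Xiao and Sun [19] recently proved that *equivalence* of schemes is undecidable at order four. They use a numerical weight that vanishes on incorrect runs of a counter machine, an idea from polynomial automata [1, 2]. Our pair of trees plays the role of that weight but needs no multiplication of Church numerals. The budget argument of Lemma 3.3 adapts the classical proof that boundedness is undecidable for reset nets and lossy counter machines [7, 10]. Clairambault and Murawski [5] remove binders from Böhm trees by means of de Bruijn levels. We use a different encoding, which preserves both the order and rationality.

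## 2 Preliminaries

We assume familiarity with the simply typed λ-calculus and context-free grammars. Nominal sets occur only in Section 4.1.

### 2.1 Trees and Branch Languages

Trees are finite or infinite ordered trees over a finite ranked signature. Nodes are addressed by words of child indices, counted from $0$. Two trees *differ at* an address $w$ if both have a node there and its labels are different. A tree is *rational* if it has finitely many distinct subtrees.

The *branch language* $\mathrm{Br}(T)$ consists of the words $(f_0,i_0)\cdots(f_{n-1},i_{n-1})f_n$ such that $i_0\cdots i_{n-1}$ is a node of $T$ and $f_0,\dots,f_n$ are the labels on the way to it. A tree is rational iff its branch language is regular [6].

We need two elementary lemmas, which are proved in the appendix.

**Lemma 2.1.** *If $T$ has exactly $K$ distinct subtrees, then any two of them differ at an address of length less than $K$.*

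**Lemma 2.2.** *For every context-free language $L$ there is a constant $C$ with the following property. If $a$ is a letter, $uv$ is nonempty, $ua^kv\in L$ and $k>C\,|uv|$, then $ua^{k'}v\in L$ for arbitrarily large $k'$.*

Our lower bounds use the signature with a binary symbol $c$ and constants $v_0,v_1$. In branch words we abbreviate $(c,0)$ and $(c,1)$ to $0$ and $1$. We write $t\cdot u$ for $c\,t\,u$, associating to the right, and read it as a list with head $t$ and tail $u$. Entry number $i\ge0$ of a list is at address $1^i0$.

For a finite sequence $P$ of trees, $P\cdot u$ is the list that starts with $P$ and continues with $u$. In particular, $t^m\cdot u$ starts with $m$ copies of $t$. The tree $t^\omega$ is the unique solution of $X=t\cdot X$.

### 2.2 Recursion Schemes

Types are built from a ground type $o$. The order of $o$ is $0$, and the order of $A\to B$ is $\max(\mathrm{ord}\,A+1,\mathrm{ord}\,B)$.

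A *recursion scheme* $G$ has finitely many typed nonterminals, among them a start symbol $S:o$. Each nonterminal $F$ has one rule $F\,x_1\cdots x_k\to t$, where $t:o$ is an applicative term in the parameters, the nonterminals and the signature. The *order* of $G$ is the largest order of a nonterminal.

Unfolding $S$ yields a tree $[\![G]\!]$, with a leaf $\bot$ wherever no symbol is ever produced. Read the signature as a set of free variables and tie the rules together with a fixpoint combinator. This gives a λ-term whose Böhm tree is $[\![G]\!]$.

We reason about closed terms through the trees, and functions on trees, that they denote. A system of equations in which every recursive call lies below a symbol is *guarded*. Such a system has a unique solution, by induction on depth.

A tree is *algebraic* if a scheme of order at most one generates it. By Courcelle [6], the branch language of an algebraic tree is accepted by a deterministic pushdown automaton, which can be computed from the scheme.

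A scheme of order two is *safe* [9] if, in every type, parameters of order one precede those of type $o$, and no argument of order one in a right-hand side contains a parameter of type $o$. All schemes in Section 3 are safe and produce no $\bot$.

### 2.3 Linear Machines

**Definition 2.3.** A *linear machine* has finitely many states, $d$ registers holding natural numbers, an initial configuration $(q_0,m_0)$ with $m_0\in\mathbb N^d$, and finitely many transitions
$$\delta=(q,g,h,U,q').$$
Here $q,q'$ are states, while $g$, $h$ and the $d$ components of the update $U$ are affine forms in the registers with coefficients in $\mathbb N$.

A *path* is a finite sequence of consecutive transitions starting at $q_0$. It leads to the configuration obtained by applying its updates in turn. It is *valid* if each of its transitions is taken at a vector $m$ satisfying the *guard* $g(m)\ne h(m)$.

The machine is *bounded* if its valid paths lead to finitely many configurations. It *terminates* if it has finitely many valid paths.

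By König's lemma, termination means that there is no infinite run all of whose guards hold. An unguarded transition is one with $g=0$ and $h=1$.

A *signed counter* $s$ is a pair of registers $(s^+,s^-)$ with value $s^+-s^-$. We use the following operations.

- The guard $s\neq0$ means $s^+\ne s^-$.
- Increment adds $1$ to $s^+$, and decrement adds $1$ to $s^-$.
- The reset $s:=0$ clears both registers.
- The assignment $s:=s-t$ adds $t^-$ to $s^+$ and $t^+$ to $s^-$.
- The assignment $t:=s+1$ sets $(t^+,t^-)$ to $(s^++1,s^-)$.

## 3 Algebraic and Rational Trees at Order Two

We translate linear machines into schemes in two ways. The first translation relates boundedness to algebraicity. The second relates termination to rationality. Both use the rules
$$
\begin{aligned}
\mathsf{Rep}\;y&\to y\cdot\mathsf{Rep}\;y, &\qquad \mathsf{Zero}\;x\;z&\to z,\\
\mathsf{One}\;x\;z&\to x\cdot z, & \mathsf{Add}\;f\;f'\;x\;z&\to f\,x\,(f'\,x\,z).
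\end{aligned}
$$
The term $\mathsf{Rep}\;y$ denotes $y^\omega$. A term of type $o\to o\to o$ *represents* $m\in\mathbb N$ if it denotes the function $(x,z)\mapsto x^m\cdot z$.

Fix parameters $\vec f=f_1,\dots,f_d$ of this type. For an affine form $g$, let $\hat g$ be a term built from $\vec f$, $\mathsf{Zero}$, $\mathsf{One}$ and $\mathsf{Add}$ by writing $g$ as a sum. If $\vec f$ represents the vector $m$, then $\hat g$ represents $g(m)$. We use the hat componentwise for tuples.

### 3.1 Algebraic Trees

For trees $x,y$ and $m\in\mathbb N$, put $\langle m\rangle(x,y)=x^m\cdot y^\omega$.

**Lemma 3.1.** *We have $\langle m\rangle(x,x)=x^\omega$ for every $m$. If $m\ne n$ and $x,y$ differ at $w$, then $\langle m\rangle(x,y)$ and $\langle n\rangle(x,y)$ differ at $1^{\min(m,n)}0w$.*

*Proof.* The first claim is immediate. For the second, suppose that $m<n$. Entry $m$ is $y$ in the first list and $x$ in the second. ∎

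Let $M$ be a linear machine. The scheme $\mathcal A(M)$ has a nonterminal $F_q$ for each state $q$. If $\delta_1,\dots,\delta_k$ are the transitions leaving $q$, the rules are
$$
\begin{aligned}
S&\to F_{q_0}\;\hat m_0\;v_0\;v_1,\\
F_q\;\vec f\;x\;y&\to \bigl(f_1\,x\,(\mathsf{Rep}\,y)\bigr)\cdot C_{\delta_1}\cdots C_{\delta_k}\cdot v_0,
\end{aligned}
$$
where, for $\delta=(q,g,h,U,q')$,
$$
C_\delta=F_{q'}\;\hat U\;\bigl(\hat g\,x\,(\mathsf{Rep}\,y)\bigr)\;\bigl(\hat h\,x\,(\mathsf{Rep}\,y)\bigr).
$$
This scheme has order two. It is safe because the arguments $\hat U$ contain neither $x$ nor $y$.

Let $\Phi_{q,m}(x,y)$ be the tree denoted by $F_q\,\vec f\,x\,y$ when $\vec f$ represents $m$. It is a finite list whose entry $0$ is $\langle m_1\rangle(x,y)$. For $\delta_j=(q,g,h,U,q')$, its entry $j$ is
$$
\Phi_{q',U(m)}\bigl(\langle g(m)\rangle(x,y),\ \langle h(m)\rangle(x,y)\bigr).\tag{1}
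$$
Thus each path $\pi$, leading to $(q,m)$, determines a subtree $\Phi_{q,m}(x_\pi,y_\pi)$ of $[\![\mathcal A(M)]\!]$. The empty path has $(x_\pi,y_\pi)=(v_0,v_1)$. By Lemma 3.1 and induction, $\pi$ is valid iff $x_\pi\ne y_\pi$.

**Proposition 3.2.** *If $M$ is bounded, then $[\![\mathcal A(M)]\!]$ is algebraic.*

*Proof.* We construct an order-one scheme. Besides $\mathsf{Rep}$, it has a nonterminal $D_q:o\to o$ for each state $q$. If $q_1,\dots,q_k$ are the targets of $\delta_1,\dots,\delta_k$, its rule is
$$
D_q\,x\to(\mathsf{Rep}\,x)\cdot D_{q_1}(\mathsf{Rep}\,x)\cdots D_{q_k}(\mathsf{Rep}\,x)\cdot v_0 .
$$
By (1) and Lemma 3.1, the trees $\Phi_{q,m}(x,x)$ satisfy these same guarded equations, whatever the vectors $m$ are. Induction on depth therefore gives
$$
\Phi_{q,m}(x,x)=D_q\,x\qquad\text{for all }q,m,x.\tag{2}
$$

For each of the finitely many configurations $(q,m)$ reached by valid paths, add a nonterminal $A_{q,m}:o\to o\to o$. For a fixed number $n$, the expression $\langle n\rangle(x,y)$ can be written as a finite term using $\mathsf{Rep}$. So we may give $A_{q,m}$ the rule
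$$
A_{q,m}\,x\,y\to\langle m_1\rangle(x,y)\cdot E_{\delta_1}\cdots E_{\delta_k}\cdot v_0,
$$
where
$$
E_\delta=
\begin{cases}
A_{q',U(m)}\ \langle g(m)\rangle(x,y)\ \langle h(m)\rangle(x,y)&\text{if }g(m)\ne h(m),\\[2pt]
D_{q'}\ \langle g(m)\rangle(x,y)&\text{if }g(m)=h(m).
\end{cases}
$$
In the first case a valid path reaches $(q',U(m))$, so the required nonterminal exists. By (1) and (2), the functions $\Phi_{q,m}$ solve these guarded equations. Hence the start rule $S\to A_{q_0,m_0}\,v_0\,v_1$ generates $[\![\mathcal A(M)]\!]$. ∎

A *two-counter machine* $K$ starts in a state $p_0$ with counters $c_1=c_2=0$. In each non-halting state it does one of two things. It may increment a counter. Or it may test a counter, moving to one state if the counter is zero, and otherwise decrementing it and moving to another. The halting problem for these machines is $\Sigma^0_1$-complete [12].

**Lemma 3.3.** *From $K$ one can construct a linear machine $M_K$, with nine registers and at most two transitions leaving each state, that has the following properties.*

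1. *If $K$ halts, then $M_K$ is bounded.*
2. *If $K$ does not halt, then for every $r\ge1$ there is a valid path of length at most $r(2r+1)$ that ends with $2^r$ in the first register. Both sides of every guard on this path have value at most $3r+1$.*

*Proof.* The first register is called $e$. The other eight form signed counters $c_1,c_2,s,t$. For each state $p$ of $K$, the machine has states $p$ and $\tilde p$. It starts in $p_0$ with $e=t^+=1$ and all other registers zero. Its transitions are as follows.

| Name | From | To | Guard | Update |
|---|---|---|---|---|
| tick | $p$, non-halting | $\tilde p$ | $t\ne0$ | $t:=t-1,\ s:=s+1,\ e:=2e$ |
| inc | $\tilde p$, if $p$ increments $c_i$ | successor | none | $c_i:=c_i+1$ |
| dec | $\tilde p$, if $p$ tests $c_i$ | nonzero successor | $c_i\ne0$ | $c_i:=c_i-1$ |
| zero | $\tilde p$, if $p$ tests $c_i$ | zero successor | none | $s:=s-c_i,\ c_i:=0$ |
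| restart | $p$ | $p_0$ | none | $t:=s+1,\ c_1,c_2,s:=0,\ e:=1$ |

Restarts divide a path into *rounds*. The *budget* of a round is the value of $t$ at its start.

On a valid path, $c_1$ and $c_2$ are nonnegative. A zero transition *loses* the current value of $c_i$. The value of $s$ is the number of ticks in the current round minus the total loss in that round. Every lost unit was created by an inc transition, which follows a tick, so $s\ge0$. Hence all budgets are positive, $t$ is nonnegative, and a round with budget $B$ has at most $B$ ticks.

We also need bounds on the registers themselves. Suppose that each round of a path has at most $k$ ticks. Consider the sum of the six registers of $c_1,c_2,s$. It is zero at the start of a round. It increases by one at each tick, inc and dec, and a zero transition preserves it. So it is at most $2k$. It follows that $t^++t^-\le3k+1$. Also $e\le2^k$.

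(1) Suppose that $K$ halts after $H$ steps. We show by induction that every budget on a valid path is at most $H+1$. The first budget is $1$. Consider a completed round with budget $B\le H+1$ and $k\le B$ ticks.

- If it loses nothing, it follows the computation of $K$ for $k$ steps. Then $k\le H$, and the next budget is $k+1\le H+1$.
- If it loses something, then $s\le k-1$ at its end, and the next budget is at most $k\le H+1$.

Thus all rounds have at most $H+1$ ticks, and all registers are bounded.

(2) Suppose that $K$ does not halt. For $j=1,\dots,r$, let round $j$ follow the computation of $K$ for exactly $j$ steps. Nothing is lost, so round $j$ has budget $j$ and the path is valid. Stop before the restart that would end round $r$. Then $e=2^r$, and the length is at most $r(2r+1)$. The bound on the guards follows from the register bounds with $k=r$. ∎

**Theorem 3.4.** *From a two-counter machine $K$ one can construct a safe scheme $G_K$ of order two such that:*

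1. *if $K$ halts, then $[\![G_K]\!]$ is algebraic;*
2. *if $K$ does not halt, then $\mathrm{Br}([\![G_K]\!])$ is not context-free, so $[\![G_K]\!]$ is not algebraic.*

*In particular, it is undecidable whether a safe scheme of order two generates an algebraic tree.*

*Proof.* Put $G_K=\mathcal A(M_K)$. Part (1) follows from Lemma 3.3(1) and Proposition 3.2.

For part (2), let $L=\mathrm{Br}([\![G_K]\!])$, and let $\pi$ be the path given by Lemma 3.3(2) for some $r$. Each transition adds $10$ or $110$ to the address of the current subtree. The subtree belonging to $\pi$ therefore has an address $u$ of length $O(r^2)$.

The trees $v_0$ and $v_1$ differ at the empty address. By Lemma 3.1, each transition of $\pi$ lengthens an address at which the current two trees differ by at most $3r+2$. Hence $x_\pi$ and $y_\pi$ differ at an address $w$ of length $O(r^3)$. Let $f$ be the label of $x_\pi$ at $w$.

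The subtree at $u0$ is $x_\pi^{2^r}\cdot y_\pi^\omega$. Consequently,
$$
u\,0\,1^k\,0\,w\,f\in L\iff k<2^r .\tag{3}
$$

Suppose that $L$ is context-free, and take $C$ from Lemma 2.2. For large $r$ we have $2^r-1>C\,(|u|+|w|+3)$. Applying the lemma to the word with $k=2^r-1$ gives words in $L$ of the same form with arbitrarily large $k$. This contradicts (3). ∎

### 3.2 Rational Trees

The first translation is of no use for rationality. After a failed guard it keeps replacing $x$ by $x^\omega$, and this produces new subtrees forever. We need a pair of trees that becomes *stationary* as soon as its components are equal, even though the registers go on growing.

For a nonempty finite sequence $P$ of trees, let $[P]$ be the unique solution of the guarded equation
$$
X=P\cdot X^\omega .
$$
So $[P]$ is the list $P$ followed by infinitely many copies of $[P]$ itself. Its subtrees are those of the entries of $P$, together with finitely many tails of the list. Hence $[P]$ is rational whenever the entries of $P$ are.

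**Lemma 3.5.** *Let $X=[P]$ and $Y=[P']$. For $m,n\in\mathbb N$, form the sequences*
$$
Q=P\,X^mY^n,\qquad Q'=P\,X^nY^m .
$$

1. *If $X=Y$, then $[Q]=[Q']=X$.*
2. *If $m=n$, then $[Q]=[Q']$.*
3. *If $X\ne Y$ and $m\ne n$, then $|Q|>|P|$ and $[Q]\ne[Q']$. Every address at which these two trees differ begins with $1^{|P|}$.*

*Proof.* (1) We have $Q=Q'=P\,X^{m+n}$, and
$$
X=P\cdot X^\omega=P\,X^{m+n}\cdot X^\omega=Q\cdot X^\omega .
$$
Uniqueness of solutions gives $X=[Q]$.

(2) In this case $Q=Q'$.

(3) We have $m+n\ge1$, so $|Q|>|P|$. Suppose that $m<n$, the other case being symmetric. Entry $|P|+m$ is $Y$ in $Q$ and $X$ in $Q'$, so $[Q]\ne[Q']$. Both lists begin with $P$, which gives the claim about addresses. ∎

A term of type $o\to o$ *represents* $P$ if it denotes $z\mapsto P\cdot z$. Add the rules
$$
\begin{aligned}
\mathsf{Loop}\;p&\to p\,(\mathsf{Rep}\,(\mathsf{Loop}\;p)),\\
\mathsf{Ext}\;p\;p'\;f\;f'\;z&\to p\,\bigl(f\,(\mathsf{Loop}\;p)\,(f'\,(\mathsf{Loop}\;p')\,z)\bigr).
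\end{aligned}
$$
Suppose that $p,p',f,f'$ represent $P,P',m,n$. Then $\mathsf{Loop}\;p$ denotes $[P]$, and $\mathsf{Ext}\;p\;p'\;f\;f'$ represents the sequence $Q$ of Lemma 3.5. Exchanging $f$ and $f'$ gives $Q'$.

For a linear machine $M$, the scheme $\mathcal R(M)$ has the further rules
$$
\begin{aligned}
S&\to H_{q_0}\;\hat m_0\;(c\,v_0)\;(c\,v_1),\\
H_q\;\vec f\;p\;p'&\to(\mathsf{Loop}\;p)\cdot(\mathsf{Loop}\;p')\cdot B_{\delta_1}\cdots B_{\delta_k}\cdot v_0,
\end{aligned}
$$
where $\delta_1,\dots,\delta_k$ are the transitions leaving $q$ and, for $\delta=(q,g,h,U,q')$,
$$
B_\delta=H_{q'}\;\hat U\;(\mathsf{Ext}\;p\;p'\;\hat g\;\hat h)\;(\mathsf{Ext}\;p\;p'\;\hat h\;\hat g).
$$
This scheme has order two. It is safe because every parameter occurring in an argument of order one has order one itself.

**Theorem 3.6.** *The tree $[\![\mathcal R(M)]\!]$ is rational iff $M$ terminates. If $M$ has a valid path of length $n\geq1$, then this tree has more than $n$ distinct subtrees.*

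*Proof.* Each path $\pi$ determines the sequences $P_\pi,P'_\pi$ represented by the last two arguments of the corresponding call. Put $X_\pi=[P_\pi]$ and $Y_\pi=[P'_\pi]$. The call denotes a subtree $T_\pi$, and
$$
T_\pi=X_\pi\cdot Y_\pi\cdot T_{\pi\delta_1}\cdots T_{\pi\delta_k}\cdot v_0 .\tag{4}
$$
For the empty path, the sequences are $(v_0)$ and $(v_1)$, so $X_\pi\neq Y_\pi$. Induction on $\pi$, using Lemma 3.5, gives the following facts.

- All $X_\pi$ and $Y_\pi$ are rational.
- If $\pi$ is valid and has length $n$, then $X_\pi\ne Y_\pi$ and $|P_\pi|\ge n+1$.
- If $\pi$ is invalid, then $X_\rho=Y_\rho=X_\pi$ for $\rho=\pi$ and for every extension $\rho$ of $\pi$.

Let $\pi$ be valid and of length $n\geq1$. Apply Lemma 3.5(3) to its last transition. The distinct subtrees $X_\pi$ and $Y_\pi$ then differ only at addresses of length at least $n$. By Lemma 2.1, the whole tree has more than $n$ subtrees. If $M$ does not terminate, this holds for every $n$, so the tree is not rational.

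Conversely, suppose that $M$ terminates. Let $\pi$ be an invalid path ending in state $q$, and put $X=X_\pi$. By (4) and the third fact, $T_\pi$ is the component $Z_q$ of the solution of the finite guarded system
$$
Z_q=X\cdot X\cdot Z_{q_1}\cdots Z_{q_k}\cdot v_0 ,
$$
which has one equation for each state. Since $X$ is rational, so is $T_\pi$. There are only finitely many valid paths. By (4), the whole tree is therefore a finite term over rational trees, and so it is rational. ∎

The *Skolem problem* asks, for an integer matrix $N$, an integer row vector $a$ and an integer column vector $b$, whether $aN^nb=0$ for some $n\ge0$.

**Corollary 3.7.** *Consider the problem of deciding whether a safe scheme of order two generates a rational tree.*

1. *The Skolem problem many-one reduces to it.*
2. *It is Ackermann-hard, and so has no primitive recursive algorithm.*
3. *When the tree is rational, its number of subtrees has no primitive recursive bound in the size of the scheme.*

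*Proof.* (1) Write $N=N^+-N^-$, $a=a^+-a^-$ and $b=b^+-b^-$ with nonnegative entries. Take a machine with one state, register vectors $u^+,u^-$ initialized to $b^+,b^-$, and one transition with
$$
\begin{aligned}
\text{guard:}&\quad a^+u^++a^-u^-\ne a^+u^-+a^-u^+,\\
\text{update:}&\quad (u^+,u^-):=(N^+u^++N^-u^-,\ N^+u^-+N^-u^+).
\end{aligned}
$$
After $n$ steps, $u^+-u^-=N^nb$, and the guard says $aN^nb\ne0$. The machine therefore terminates iff the sequence has a zero. Apply Theorem 3.6.

(2) Schnoebelen [16] proved that termination is Ackermann-hard for reset nets. These are nondeterministic machines over nonnegative counters with increments, decrements and resets, where a decrement is blocked at zero. Represent each counter by a signed counter, and guard each decrement by $c\ne0$. The runs of the net are exactly the valid paths of the resulting linear machine $M$. All its coefficients are $0$ or $1$, so $\mathcal R(M)$ can be constructed in polynomial time.

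(3) By Theorem 3.6, such a bound would also bound the length of all valid paths of a terminating machine. Exhaustive search would then decide termination of reset nets in primitive recursive time. ∎

**Example 3.8.** Let $M$ have one register $m$, initially $0$, and one transition with guard $m\neq2$ and update $m:=m+1$. The first three steps apply Lemma 3.5 to the pairs of numbers $(0,2)$, $(1,2)$ and $(2,2)$. The first two steps keep the trees apart, and the third makes them equal to one tree $X$. Later steps append more and more copies of $X$ to the sequences, but the tree $[P]=X$ no longer changes. From that point on the scheme outputs the rational tree $Z=X\cdot X\cdot Z\cdot v_0$, although its arguments never repeat.

## 4 Application: λ-Trees and Pushdown Automata

The trees of Section 3 contain no abstractions, so their α-equivalence classes are singletons. The lower bounds thus apply directly to the question of [11]. We now show that abstractions do not make that question any harder. We then restate the results for automata.

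### 4.1 Rationality Modulo α-Equivalence

A *scheme with binders* has a binary symbol $@$ and a finite set $V_0$ of free variables as its signature. Its right-hand sides may also contain terms $\lambda x.t$ of type $o$, where $x$ and $t$ have type $o$. Here $\lambda x$ is an output constructor. Capture-avoiding unfolding yields a λ-tree modulo α-equivalence, in which we treat $\bot$ as a member of $V_0$. The order is still that of the nonterminals.

Following [11], an α-equivalence class is *rational* if it contains a rational λ-tree. The main theorem of [11] says that this holds iff the class lies in an orbit-finite subcoalgebra of the final coalgebra of λ-trees.

Take a fresh binary symbol $\ell$ and fresh constants $\iota_0,\iota_1$. Define a translation $(-)^\circ$ corecursively. It keeps leaves and applications, and it sends
$$
(\lambda x.t)^\circ=\ell\ \,(t[x:=\iota_0])^\circ\ \,(t[x:=\iota_1])^\circ .
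$$
Applying the same replacement to the rules of $G$ gives an ordinary scheme $G^\circ$ of the same order. The translation commutes with substitution and hence with unfolding, so $[\![G^\circ]\!]=[\![G]\!]^\circ$.

**Proposition 4.1.** *A λ-tree $T$ with free variables in $V_0$ is rational modulo α-equivalence iff $T^\circ$ is rational.*

*Proof.* Let $\mathrm{Sub}(T)$ be the least set of α-equivalence classes that contains $T$, contains both components of each of its applications, and contains $t$ whenever it contains $\lambda x.t$ with $x\notin V_0$.

The closure of $\mathrm{Sub}(T)$ under permutations is the subcoalgebra generated by $T$. Each orbit splits into finitely many orbits of the group that fixes $V_0$ pointwise. By [11], $T$ is therefore rational iff $\mathrm{Sub}(T)$ is finite up to renaming of variables outside $V_0$.

For $t\in\mathrm{Sub}(T)$, let $W(t)$ be its finite set of free variables outside $V_0$. By induction on addresses and on the definition of $\mathrm{Sub}(T)$, the subtrees of $T^\circ$ are exactly the trees
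$$
t[\nu]^\circ\qquad\text{with }t\in\mathrm{Sub}(T)\text{ and }\nu:W(t)\to\{\iota_0,\iota_1\}.
$$
If $T$ is rational, there are finitely many of these.

Conversely, suppose that $T^\circ$ has $K$ subtrees. Every variable in $W(t)$ occurs at a leaf of $t$, so different valuations give different trees. Hence $2^{|W(t)|}\le K$. After renaming, we may assume that $W(t)$ is an initial segment of a fixed list of variables. There are then only finitely many possibilities for the function $\nu\mapsto t[\nu]^\circ$.

It remains to show that this function determines $t$. Relate $s$ and $t$ if $s[\nu]^\circ=t[\nu]^\circ$ for all valuations $\nu$ of the variables outside $V_0$. Related trees have the same kind of root.

- If they are leaves, varying $\nu$ shows that they are the same leaf.
- If they are applications, their corresponding components are related.
- If they are abstractions, choose a common fresh bound name. Their bodies are related, because both values of that name are displayed below $\ell$.

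The relation is thus a bisimulation, and related trees are α-equivalent. ∎

**Corollary 4.2.** *For schemes with binders, rationality modulo α-equivalence is decidable at order one and semidecidable at every order.*

*Proof.* By Proposition 4.1 it suffices to consider $G^\circ$. At order one, compute a deterministic pushdown automaton for its branch language [6] and test it for regularity [17]. At an arbitrary order, enumerate the rational trees $R$. Equality with a fixed $R$ is a monadic second-order property, and so can be decided by [14]. ∎

### 4.2 Pushdown Automata and Succinctness

Knapik, Niwiński and Urzyczyn [9] effectively translate a safe scheme of order two into a deterministic order-two pushdown automaton that generates the same tree. Letting the input select the branch turns this into a deterministic acceptor of the branch language. Theorem 3.4 and Corollary 3.7 therefore give the following.

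**Corollary 4.3.** *For deterministic order-two pushdown automata, it is undecidable whether the accepted language is context-free, and whether it is deterministic context-free. Deciding whether it is regular is Ackermann-hard and at least as hard as the Skolem problem.*

When a first-order description does exist, it can be arbitrarily larger than the original scheme.

**Corollary 4.4.** *There is no computable function $F$ such that every algebraic tree generated by a safe order-two scheme of size $n$ is generated by an order-one scheme of size at most $F(n)$.*

*Proof.* The label at a given address of a generated tree is computable [14], so inequality of two generated trees is semidecidable. Suppose that $F$ exists. Up to renaming, there are finitely many order-one schemes of size at most $F(|G_K|)$ over our signature. By Theorem 3.4, $K$ fails to halt iff the trees of all these schemes differ from $[\![G_K]\!]$. Non-halting would then be semidecidable, a contradiction. ∎

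## 5 Conclusion and Future Work

One can decide whether a first-order scheme, even with binders, describes a rational tree. The corresponding question one order higher is undecidable: no algorithm tells whether a second-order scheme can be replaced by a first-order one. For the question of Milius and Wißmann, order two is already as hard as the Skolem problem, and the smallest rational presentation has no primitive recursive size bound.

The main question left open is whether rationality is decidable at order two. By Theorem 3.6, undecidability of termination for linear machines would give a negative answer. The machine of Lemma 3.3 does not establish this, because it can restart forever within a bounded budget.

Two further questions remain. The first is whether Theorem 3.4 extends to the passage from order $n+1$ to order $n$ for every $n$. Our method would need a version of Lemma 2.2 for higher-order languages. The second is the equivalence problem at order two, which our results do not decide.

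## A Proof of Lemma 2.1

Let $\equiv_i$ relate two subtrees if they agree at all addresses of length less than $i$. The relation $\equiv_{i+1}$ refines $\equiv_i$, and it is determined by the root labels and by $\equiv_i$ on the children. Once two consecutive relations coincide, all later ones therefore coincide with them, and the relation is equality. A partition of a $K$-element set can be properly refined at most $K-1$ times. Hence $\equiv_{K-1}$ is equality. ∎

## B Proof of Lemma 2.2

Take a grammar in Chomsky normal form for $L\setminus\{\varepsilon\}$ with $N$ nonterminals, and put $C=2N2^N$. Fix a derivation tree of $ua^kv$. Call the letters of the displayed block $a^k$ *inner* and the other $|uv|$ letters *outer*. Mark each nonterminal node that has an outer letter below it. The root is marked.

There are $|uv|$ marked nodes that produce a single letter, and $|uv|-1$ nodes with two marked children. Every other marked node has exactly one marked child. These other nodes form maximal chains. Each chain ends directly above one of the nodes just counted, so there are fewer than $2|uv|$ chains. Every inner letter lies below the unmarked child of some chain node.

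If every chain has at most $N$ nodes, and every such unmarked child has at most $2^N$ letters below it, then $k\le2|uv|N2^N$. This contradicts the hypothesis. So either some chain has more than $N$ nodes, or some unmarked subtree has a branch with more than $N$ nonterminals.

In both cases we find two nodes with the same nonterminal, one properly below the other, such that every letter below the upper node but not below the lower node is inner. There is at least one such letter, because the grammar is in Chomsky normal form. Iterating this part of the derivation repeats factors of the block $a^k$ in place. It yields words $ua^{k'}v\in L$ with $k'$ arbitrarily large. ∎
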